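\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}_X}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}

\title[Masses on a generic K3 surface]{A short proof of the Thurston compactification theorem for a generic analytic K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Deopurkar proved that masses of semi-rigid objects compactify the projectivised stability manifold of a K3 surface with trivial Picard group to a closed disk.
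  We give a short proof, based on a connectedness argument and a single formula for the masses.
\end{abstract}
\maketitle

\section{Introduction}
A Bridgeland stability condition \(\sigma\) on a triangulated category \(\mathcal C\) gives every object \(F\) a \emph{mass} \(m_\sigma(F)=\sum_i|Z_\sigma(F_i)|\), where \(Z_\sigma\) is the central charge and the sum runs over the Harder--Narasimhan (HN) factors of \(F\) \cite{Bri}.
Bapat, Deopurkar, and Licata \cite{BDL1} proposed using masses as Thurston used lengths of curves to compactify Teichm\"uller space.
A set \(S\) of objects determines a map
\[ m\colon \PP\Stab(\mathcal C)=\Stab(\mathcal C)/\CC\to\PP^S,\qquad \sigma\mapsto[m_\sigma(F)]_{F\in S}, \]
and one asks whether \(m\) is an embedding and what the closure of its image is.
These questions have been studied for 2-Calabi--Yau categories of rank two quivers \cite{BDL1}, for curves \cite{KKO1}, and for projective K3 surfaces \cite{KKO2}.
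Our purpose is to give a simpler proof of the answer for generic analytic K3 surfaces.

\begin{theorem}[{Deopurkar \cite[Theorem~1.1]{Deo}}]\label{thm:main}
  Suppose that \(X\) is an analytic K3 surface with \(\Pic X=0\), and take for \(S\) all semi-rigid objects of \(D^b(X)\).
  Then \(m\colon\PP\Stab(X)\to\PP^S\) is a topological embedding.
  Its image is homeomorphic to an open 2-disk, and the closure of its image to a closed 2-disk.
\end{theorem}

Let \(T\) be the spherical twist in \(\OO\) and \(\kk_x\) the skyscraper sheaf at \(x\in X\).
As in \cite{Deo}, there are two things to do, and we shorten both.

The first is to show that every semi-rigid object \(F\) is a shift of some \(T^n\kk_x\) (Proposition~\ref{prop:semirigid}).
In \cite{Deo} this is an induction on the spread of phases, driven by the phase reduction theorem \cite[Theorem~3.5]{BDL2}.
We need neither the induction nor that theorem.
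If \(F\) is not stable, then it begins or ends with a shift of \(\OO\).
The two possibilities confine the stability condition to two disjoint non-empty closed sets.
Since the stability manifold is connected, \(F\) must be stable somewhere.

The second is to compute \(m\) and the closure of its image.
In \cite{Deo} the chambers and walls are treated separately, local inverses of \(m\) are built from the cosine rule and glued, and the closure is obtained by collapsing three sides of a square.
We find instead one coordinate \(u+ih\) on all of \(\PP\Stab(X)\), ranging over the upper half plane, in which
\[ m_\sigma(T^n\kk_x)/m_\sigma(\OO)=h+|n-u| \]
(Proposition~\ref{prop:mass}).
This formula extends to the closure of the half plane in the Riemann sphere, and that is the closed disk in the theorem.

From the literature we use Bridgeland's general theory and the results of Huybrechts, Macr\`i, and Stellari listed in Theorem~\ref{thm:HMS}, all of which are also the starting point of \cite{Deo}.
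We also use invariance of domain.
No result of \cite{Deo} is assumed.
We do not revisit the \(q\)-masses or the lax stability conditions discussed there, which are not part of Theorem~\ref{thm:main}.

Several ingredients are borrowed.
The statements of Propositions~\ref{prop:domain} and~\ref{prop:semirigid} and the filtrations of \(T^n\kk_x\) are in \cite{Deo}, in a different normalisation.
That twisting makes semi-rigid objects such as \(\kk_x\) stable goes back to \cite[Proposition~2.18]{HMS}.
Mapping one end of an object to the other to get a forbidden endomorphism is a familiar device; see \cite[\S3]{BDL2} and \cite[\S3]{HW}.
Bayer and Bridgeland \cite{BB} also vary the stability condition to make a semi-rigid object stable, by means of a flow.
The orthogonality argument of Lemma~\ref{lem:stable} is standard and has its origin in \cite{Muk}.

\subsection{Conventions}
We write \(D^b(X)\) for \(D^b\operatorname{Coh}(X)\), and \(\Stab(X)\) for its space of locally finite numerical stability conditions.
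An object \(F\) is \emph{semi-rigid} if \(\Hom(F,F[i])\) has dimension \(1,2,1\) for \(i=0,1,2\), and is zero for other \(i\).
The largest and smallest HN phases of \(F\) are \(\phi^+_\sigma(F)\) and \(\phi^-_\sigma(F)\).
Refining the HN filtration by Jordan--H\"older filtrations gives the \emph{stable factors} of \(F\), in weakly decreasing order of phase.
An auto-equivalence \(\Phi\) acts on \(\Stab(X)\) so that the phases and central charge of \(F\) for \(\Phi\sigma\) are those of \(\Phi^{-1}F\) for \(\sigma\).

The space \(\PP^S\) is the quotient of \(\RR^S\setminus\{0\}\), with the product topology, by scaling.
It is Hausdorff, because the quotient map is open and proportionality is a closed condition.
The open upper half plane is \(\HH\), and \(\overline\HH=\HH\cup\RR\cup\{\infty\}\) is its closure in the Riemann sphere.

\subsection{Outline}
Section~\ref{sec:stab} recalls what is known about \(\Stab(X)\) and fixes a normalisation.
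Section~\ref{sec:semirigid} classifies the semi-rigid objects.
Section~\ref{sec:mass} computes their masses and proves Theorem~\ref{thm:main}.

\section{Stability conditions on a generic K3 surface}\label{sec:stab}
From now on, \(X\) is an analytic K3 surface with \(\Pic X=0\).

\subsection{The Euler form and the twist}
Serre duality reads \(\Hom(E,F)^*\cong\Hom(F,E[2])\), so the Euler form \(\chi\) is symmetric.
The numerical Grothendieck group \(\mathcal N(X)\) has basis \([\OO],[\kk_x]\), with
\[ \chi(\OO,\OO)=2,\qquad \chi(\OO,\kk_x)=1,\qquad \chi(\kk_x,\kk_x)=0. \]
The twist \(T\) is an auto-equivalence with \(T\OO=\OO[-1]\), and each object \(F\) fits in a triangle
\begin{equation}\label{eq:twist}
  \bigoplus_i\Hom(\OO[i],F)\otimes\OO[i]\to F\to TF\xrightarrow{+1}.
\end{equation}
Taking \(F=\kk_x\) and applying \(T^n\) gives
\begin{equation}\label{eq:points}
  \OO[-n]\to T^n\kk_x\to T^{n+1}\kk_x\to\OO[1-n].
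\end{equation}
We often use \(\Phi=T[1]\) in place of \(T\), because \(\Phi\OO=\OO\).

\subsection{Normalised stability conditions}
We need two general facts from \cite[Theorem~1.2, Corollary~1.3, and Proposition~8.1]{Bri}.
For \(F\ne0\), the functions \(\phi^\pm_\sigma(F)\) and \(m_\sigma(F)\) are continuous in \(\sigma\).
On each connected component of \(\Stab(X)\), the map \(\sigma\mapsto Z_\sigma\) is a local homeomorphism to a linear subspace of \(\Hom(\mathcal N(X),\CC)\).

Call a stability condition \emph{geometric} if all the \(\kk_x\) are stable and have the same phase.

\begin{theorem}[Huybrechts--Macr\`i--Stellari \cite{HMS}]\label{thm:HMS}
  \leavevmode
  \begin{enumerate}
  \item The sheaf \(\OO\) is stable for every stability condition.
  \item For every stability condition, all stable factors of a semi-rigid object are shifts of \(\OO\), with at most one exception, counted with multiplicity.
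  \item The ratio \(Z(\kk_x)/Z(\OO)\) gives a bijection from the set of \(\CC\)-orbits of geometric stability conditions to \(\CC\setminus\RR_{\ge0}\).
  \item Every stability condition is the image of a geometric one under a power of \(T\).
  \item The space \(\Stab(X)\) is connected.
  \end{enumerate}
\end{theorem}
Parts (1) and (2) are Propositions~2.15 and~2.9 of \cite{HMS}, given that \(\OO\) is the only spherical object up to shift \cite[\S4.1]{HMS}.
Part (3) is the construction of \S4.2 together with Proposition~4.6 there.
Parts (4) and (5) are Corollary~4.7 and Theorem~4.8.

Set
\[ \Sigma=\{\sigma\in\Stab(X)\mid \OO\text{ has phase }0\text{ and }Z_\sigma(\OO)=1\}. \]
By (1), each \(\CC\)-orbit meets \(\Sigma\) exactly once.
The resulting retraction \(\Stab(X)\to\Sigma\) is continuous, so we may identify \(\PP\Stab(X)\) with \(\Sigma\).
This space is connected by (5), and \(\Phi\) acts on it.

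By (3) and (5), the linear subspace in Bridgeland's theorem is all of \(\Hom(\mathcal N(X),\CC)\).
On the locus \(Z(\OO)=1\), the phase of \(\OO\) is a continuous function with values in \(2\ZZ\), so \(\Sigma\) is open in this locus.
Hence
\begin{equation}\label{eq:local}
  \Sigma\to\CC,\quad\sigma\mapsto Z_\sigma(\kk_x),\quad\text{is a local homeomorphism.}
\end{equation}

For \(w\in\CC\setminus\RR_{\ge0}\), let \(\sigma_w\) be the unique geometric point of \(\Sigma\) with \(Z(\kk_x)=w\).
There are non-zero maps \(\OO\to\kk_x\to\OO[2]\), so the phase of \(\kk_x\) for \(\sigma_w\) is the value of \(\arg(w)/\pi\) in \((0,2)\).

\subsection{A test for stability}
For an object \(F\), define the finite set
\[ J(F)=\{i\in\ZZ\mid\Hom(\OO[i],F)\ne0\}=\{i\in\ZZ\mid\Hom(F,\OO[i+2])\ne0\}. \]
Note that \(J(\Phi F)=J(F)\) and \(J(\kk_x)=\{0\}\).

\begin{lemma}\label{lem:ends}
  If a semi-rigid object \(F\) is not stable for \(\sigma\in\Sigma\), then \(\phi^+_\sigma(F)\in J(F)\) or \(\phi^-_\sigma(F)-2\in J(F)\).
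\end{lemma}
\begin{proof}
  There are at least two stable factors, so the first or the last is some \(\OO[i]\), by Theorem~\ref{thm:HMS}(2).
  In the former case \(\phi^+_\sigma(F)=i\) and \(\Hom(\OO[i],F)\ne0\).
  In the latter, \(\phi^-_\sigma(F)=i\) and \(\Hom(F,\OO[i])\ne0\).
\end{proof}

\begin{proposition}\label{prop:domain}
  Let \(D=\HH\cup\RR_{<0}\).
  \begin{enumerate}
  \item For \(w\in D\), the objects \(\kk_x\) and \(T\kk_x\) are \(\sigma_w\)-semi-stable with phases in \((0,1]\).
    For \(w\in\HH\), both are stable.
  \item Every point of \(\Sigma\) equals \(\Phi^j\sigma_w\) for some \(j\in\ZZ\) and \(w\in D\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  From \eqref{eq:points} we get triangles
  \[ \kk_x[1]\to\Phi\kk_x\to\OO[2]\xrightarrow{+1}\qquad\text{and}\qquad \OO\to\Phi^{-1}\kk_x\to\kk_x[-1]\xrightarrow{+1}. \]
  Suppose that \(w\notin\RR\) and that \(F=\Phi^{\pm1}\kk_x\) has all its \(\sigma_w\)-phases in \([0,2]\).
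  Then \(F\) is stable.
  Otherwise Lemma~\ref{lem:ends} would make it semi-stable of phase \(0\) or \(2\), whereas \(Z(F)=1-w\) is not real.

  If \(w\in\HH\), the first triangle puts the phases of \(\Phi\kk_x\) in \((1,2]\), so it is stable.
  If \(w<0\), the same triangle shows that it is semi-stable of phase \(2\).
  This proves (1).

  If \(w\in-\HH\), the second triangle puts the phases of \(\Phi^{-1}\kk_x\) in \([0,1)\).
  So these objects are stable, all of phase \(\arg(1-w)/\pi\).
  In other words \(\Phi\sigma_w=\sigma_{1-w}\), where \(1-w\in\HH\).
  Now (2) follows from Theorem~\ref{thm:HMS}(4).
\end{proof}

\section{Classification of semi-rigid objects}\label{sec:semirigid}
\begin{proposition}\label{prop:semirigid}
  The semi-rigid objects of \(D^b(X)\) are exactly the shifts of \(T^n\kk_x\), for \(n\in\ZZ\) and \(x\in X\).
\end{proposition}
We first treat stable objects, and then show that each semi-rigid object is stable somewhere.

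\begin{lemma}\label{lem:stable}
  If \(w\in\HH\), every \(\sigma_w\)-stable semi-rigid object \(F\) is a shift of some \(\kk_x\) or \(\Phi\kk_x\).
\end{lemma}
\begin{proof}
  Since \([\Phi\kk_x]=[\OO]-[\kk_x]\), we can write \([F]=a[\kk_x]+b[\Phi\kk_x]\).
  Then \(0=\chi(F,F)=2ab\), so \([F]\) is a multiple of \([\Phi^e\kk_x]\) with \(e=0\) or \(1\).
  Choose \(x\) in the support of the top cohomology sheaf of \(\Phi^{-e}F\), and put \(G=\Phi^e\kk_x\).
  Then \(\Hom^*(F,G)\ne0\) and \(\chi(F,G)=0\).

  By Proposition~\ref{prop:domain}, \(G\) is stable.
  Shift \(F\) so that it has the same phase as \(G\).
  By Serre duality, \(\Hom^*(F,G)\) then lies in degrees \(0,1,2\), and it cannot lie in degree \(1\) alone, since \(\chi(F,G)=0\).
  So there is a non-zero map \(F\to G\) or \(G\to F\), which is an isomorphism by stability.
\end{proof}

\begin{lemma}\label{lem:somewhere}
  Every semi-rigid object \(F\) is stable on a non-empty open subset of \(\Sigma\).
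\end{lemma}
\begin{proof}
  If \(J(F)\) is empty, then \(F\) is stable everywhere by Lemma~\ref{lem:ends}.
  Otherwise put \(p=\max J(F)\) and \(q=\min J(F)\), and consider the closed sets
  \[ A=\{\sigma\in\Sigma\mid\phi^+_\sigma(F)\le p\},\qquad B=\{\sigma\in\Sigma\mid\phi^-_\sigma(F)\ge q+2\}. \]
  By Lemma~\ref{lem:ends}, \(F\) is stable outside \(A\cup B\).
  As \(\Sigma\) is connected, it suffices to show that \(A\) and \(B\) are non-empty and disjoint.

  \emph{They are non-empty.}
  Fix \(\sigma\in\Sigma\).
  The first term \(V\) of \eqref{eq:twist} has phases in \([q,p]\), and \(\Phi V\cong V\).
  Applying powers of \(\Phi\) to \eqref{eq:twist} gives triangles
  \[ V\to\Phi^{-n-1}F\to\Phi^{-n}F[-1]\xrightarrow{+1}\qquad\text{and}\qquad\Phi^nF[1]\to\Phi^{n+1}F\to V[2]\xrightarrow{+1}. \]
  Hence, for all \(n\ge0\),
  \[ \phi^+_\sigma(\Phi^{-n}F)\le\max(\phi^+_\sigma(F)-n,\ p),\qquad \phi^-_\sigma(\Phi^nF)\ge\min(\phi^-_\sigma(F)+n,\ q+2). \]
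  So \(\Phi^n\sigma\in A\) and \(\Phi^{-n}\sigma\in B\) for large \(n\).

  \emph{They are disjoint.}
  Suppose \(\sigma\in A\cap B\); in particular \(q+2\le p\).
  The object \(F'=F[-q-2]\) has phases \(\ge0\), and \(F''=F[-p]\) has phases \(\le0\).
  Since \(p,q\in J(F)\), there are non-zero maps
  \[ F'\xrightarrow{\alpha}\OO\xrightarrow{\beta}F''. \]
  Let \(G'\) and \(G''\) be the HN factors of phase \(0\) of \(F'\) and \(F''\).
  There are no non-zero maps from higher to lower phases, so \(\alpha\) factors through \(F'\to G'\), the map \(\beta\) factors through \(G''\to F''\), and \(\Hom(G',G'')\cong\Hom(F',F'')\).
  Now \(\OO\) is simple in the abelian category of semi-stable objects of phase \(0\).
  So \(G'\to\OO\) is an epimorphism and \(\OO\to G''\) is a monomorphism, and therefore \(\beta\alpha\ne0\).

  Thus \(\beta\alpha\) is a non-zero endomorphism of \(F\) of degree \(q+2-p\le0\).
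  As \(F\) is semi-rigid, the degree is \(0\) and \(\beta\alpha\) is invertible.
  Then \(F'\) is a direct summand of \(\OO\), contradicting \(\Hom(F,F[1])\ne0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semirigid}]
  The listed objects are semi-rigid because \(\kk_x\) is.
  Conversely, let \(F\) be semi-rigid.
  By Lemma~\ref{lem:somewhere} and \eqref{eq:local}, it is stable for some \(\sigma\in\Sigma\) whose central charge is not real-valued.
  Write \(\sigma=\Phi^j\sigma_w\) with \(w\in D\).
  Then \(w\) is not real, and Lemma~\ref{lem:stable} applies to \(\Phi^{-j}F\).
\end{proof}

\section{The mass map}\label{sec:mass}
\subsection{Masses of semi-rigid objects}
\begin{proposition}\label{prop:mass}
  There is a bijection \(c\colon\Sigma\to\HH\) such that, if \(c(\sigma)=u+ih\), then
  \begin{equation}\label{eq:mass}
    m_\sigma(T^n\kk_x)=h+|n-u|\qquad\text{for all }n\in\ZZ\text{ and }x\in X.
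  \end{equation}
\end{proposition}
\begin{proof}
  Repeated use of \eqref{eq:points} gives a filtration of \(T^n\kk_x\) with successive factors
  \[ \underbrace{\OO[-n],\dots,\OO[1]}_{-n},\ \kk_x\quad(n\le0),\qquad\qquad T\kk_x,\ \underbrace{\OO,\dots,\OO[2-n]}_{n-1}\quad(n\ge1). \]
  Let \(w\in D\).
  By Proposition~\ref{prop:domain}(1), these factors are \(\sigma_w\)-semi-stable of weakly decreasing phase.
  So the mass of \(T^n\kk_x\) is the sum of their masses, which is \(|w|-n\) for \(n\le0\) and \(|w-1|+n-1\) for \(n\ge1\).
  This is \eqref{eq:mass} for \(\sigma_w\), if we define \(u=u(w)\) and \(h=h(w)\) by
  \[ |w|=h+u,\qquad |w-1|=h+1-u. \]
  (These are the classical elliptic coordinates with foci \(0\) and \(1\), rescaled and translated.)
  Since \(m_{\Phi\sigma}(T^n\kk_x)=m_\sigma(T^{n-1}\kk_x)\), formula \eqref{eq:mass} also holds for \(\Phi^j\sigma_w\), with \(u=j+u(w)\) and \(h=h(w)\).

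  A point \(w\) of \(\HH\cup\RR\) is determined by its distances to \(0\) and \(1\).
  The only constraints on these distances are the triangle inequalities, which say that \(0\le u\le1\) and \(h\ge0\).
  Here \(h=0\) means \(w\in[0,1]\), and \(u=1\) means \(w\in[1,\infty)\).
  So \(w\mapsto(u(w),h(w))\) is a bijection from \(D\) to \([0,1)\times(0,\infty)\), and
  \[ \ZZ\times D\to\HH,\qquad (j,w)\mapsto j+u(w)+ih(w), \]
  is a bijection.

  The map \(\ZZ\times D\to\Sigma\) given by \((j,w)\mapsto\Phi^j\sigma_w\) is surjective by Proposition~\ref{prop:domain}(2).
  It is also injective, because the masses determine \(u\) and \(h\), and hence \((j,w)\):
  \begin{equation}\label{eq:tails}
    h+|n-u|=\begin{cases} n+(h-u)&\text{for }n\gg0,\\ -n+(h+u)&\text{for }n\ll0.\end{cases}
  \end{equation}
  Combining the two bijections gives \(c\).
\end{proof}

\subsection{The image and its closure}
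By Proposition~\ref{prop:semirigid}, each \(F\in S\) is a shift of \(T^{n(F)}\kk_x\) for some \(x\) and some integer \(n(F)\).
By Proposition~\ref{prop:mass}, different integers give different mass functions on \(\Sigma\), so \(F\mapsto n(F)\) is a well-defined surjection \(S\to\ZZ\).
Define \(f\colon\overline\HH\to\PP^S\) by
\[ f(u+ih)=\bigl[\,h+|n(F)-u|\,\bigr]_{F\in S},\qquad f(\infty)=[\,1\,]_{F\in S}. \]

\begin{lemma}\label{lem:disk}
  The map \(f\) is a homeomorphism onto a closed subset of \(\PP^S\).
\end{lemma}
\begin{proof}
  Continuity is clear away from \(\infty\).
  At \(\infty\), it follows from the estimate
  \[ \left|\frac{h+|n-u|}{h+|u|}-1\right|\le\frac{|n|}{h+|u|}, \]
  whose right side tends to \(0\) for each fixed \(n\).
  By \eqref{eq:tails}, the sequence \(h+|n-u|\) is not constant, so \(f(u+ih)\ne f(\infty)\).
  Also by \eqref{eq:tails}, a non-zero multiple of this sequence determines first the multiplier, as its slope for \(n\gg0\), and then \(h\pm u\).
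  So \(f\) is a continuous injection from a compact space to a Hausdorff space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Mass is invariant under shifts, so \(m=f\circ c\) on \(\Sigma=\PP\Stab(X)\).
  As \(m\) is continuous and \(f\) is an embedding, the bijection \(c\colon\Sigma\to\HH\) is continuous.
  By \eqref{eq:local}, \(\Sigma\) is locally homeomorphic to \(\RR^2\), so \(c\) is a homeomorphism by invariance of domain.
  Therefore \(m\) is a homeomorphism onto the open disk \(f(\HH)\).
  By Lemma~\ref{lem:disk}, the closure of \(f(\HH)\) is the closed disk \(f(\overline\HH)\).
\end{proof}

\begin{remark}
  The triangles that tile the disk in \cite{Deo} are the images under \(f\) of the strips \(j<u<j+1\), and the walls are the images of the half lines \(u=j\).
  The twist acts by \(u\mapsto u+1\).
  Its only fixed point in the closed disk is \(f(\infty)\), the class of the function \(F\mapsto\dim\Hom^*(\OO,F)\).
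\end{remark}

\end{document}
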